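\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title{Complete walks, prescribed faces and edge-connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A face of a graph embedded in an oriented surface is a \emph{complete walk} if it runs along every edge. We prove that in a $7$-edge-connected graph, every family of edge-disjoint directed circuits is a set of faces of an oriented embedding with at most two other faces. The best general result so far required every vertex to be adjacent to four fifths of the graph. As a consequence we determine, for every $7$-edge-connected graph, all the surfaces in which it embeds with a complete walk. We also prove that every $6$-edge-connected Eulerian graph or digraph satisfying the necessary parity condition has an orientable embedding whose two faces are Euler circuits. Both thresholds are optimal. For graphs of arbitrary connectivity, the method finds in polynomial time an embedding of maximum genus with prescribed faces.

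\medskip\noindent
\textsc{R\'esum\'e.} Dans un graphe $7$-ar\^ete-connexe, toute famille de circuits orient\'es sans ar\^ete commune se compl\`ete, par au plus deux faces, en un plongement orient\'e. On en d\'eduit toutes les surfaces o\`u un tel graphe se plonge avec une marche compl\`ete. Sous une condition de parit\'e n\'ecessaire, tout graphe eul\'erien $6$-ar\^ete-connexe admet un plongement orientable dont les deux faces sont des circuits eul\'eriens. Ces deux seuils sont optimaux.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Connery-Grigg, Lalonde and Payette \cite{CLP} obtained obstructions to embedding a graph in an oriented surface with a \emph{complete walk}, that is, with a face that runs along every edge. In this article we show that a fixed amount of edge-connectivity removes every obstruction other than those coming from Euler's formula, even when the other faces are chosen in advance. The terms in our main result are defined in Section~\ref{ss-notions}.

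\medskip
\noindent\textbf{Theorem.} {\itshape Let $G$ be a connected graph with $S$ vertices and $A$ edges. Put $\beta=A-S+1$, and let $\nu$ be the largest number of edge-disjoint cycles in $G$.
\begin{enumerate}[\upshape(a)]
\item If $G$ is $7$-edge-connected, then every family of edge-disjoint circuits of $G$, with arbitrary directions, is a set of faces of an oriented cellular embedding with at most two other faces. Moreover, $G$ embeds cellularly with a complete walk in the oriented surface of genus $g$ if and only if $\beta-\nu\le 2g\le\beta$.
\item If $G$ is Eulerian and $6$-edge-connected and $A\equiv S \pmod 2$, then $G$ has an oriented cellular embedding with two complete walks. The Eulerian orientation of $G$ defined by the first walk can be prescribed.
\end{enumerate}
Part \textup{(a)} fails for $6$-edge-connected graphs, and part \textup{(b)} fails for $4$-edge-connected graphs.}
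\medskip

The proof has three steps. First, the requirement that the faces fit together into a disc around each vertex can be weakened to a condition on the \emph{sign} of one permutation per vertex. Second, these permutations can be replaced by orthogonal matrices with the same determinants without changing the least possible number of faces. The problem then concerns the intersection of a fixed Lagrangian subspace with a generic product of Lagrangian subspaces. Third, a large generic intersection forces a large space of circulations to be isotropic on each cut of some vertex partition. A double count shows that such a partition is crossed by few edges.

The motivation in \cite{CLP} is dynamical. Near a critical level of a Hamiltonian on a surface, the orbits follow the faces of the level graph, and a complete walk models an orbit that sees the whole topology of the surface. A level graph is directed by the flow, with incoming and outgoing separatrices alternating at each vertex. This is the setting of part (b), in which a single orbit on each side of the level follows the entire graph.

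\subsection{Preliminary notions}\label{ss-notions}

Graphs are finite and connected and have at least one edge. Loops and multiple edges are allowed. We keep the notation $S,A,\beta,\nu$ above. Each edge carries two oriented edges, or \emph{darts}, and $\bar a$ denotes the reverse of the dart $a$. A \emph{polarization} (or rotation system) $P$ is a cyclic permutation of the darts leaving each vertex. Its \emph{leftward walks} are the cycles of the permutation
\[ \lambda(a)=P(\bar a). \]
Polarizations correspond to cellular embeddings in closed oriented surfaces, and leftward walks to faces. If there are $F$ leftward walks, the genus $g$ of the surface satisfies
\begin{equation}\label{eq-euler}
F=\beta+1-2g .
\end{equation}
A leftward walk is \emph{complete} if it contains a dart of every edge.

A \emph{circuit} is a closed walk of positive length, with a chosen direction, that repeats no edge. A family of closed walks is \emph{extendable} if its members are distinct leftward walks of some polarization. A digraph is \emph{balanced} if every vertex has equal and positive indegree and outdegree, and \emph{Eulerian} if it is also connected. Components, edge-connectivity and spanning trees of a digraph always refer to the underlying graph. Every edge cut of a balanced digraph has even size. A polarization of an Eulerian digraph is \emph{alternating} if entering and leaving arcs alternate around each vertex.

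\subsection{Main results}

\subsubsection{Prescribed faces}

\begin{thm}\label{thm-prescribed}
Let $G$ be $7$-edge-connected, or have four edge-disjoint spanning trees. Let $\cW$ be a family of $k\ge0$ edge-disjoint circuits of $G$. Then $G$ has a polarization whose leftward walks are the members of $\cW$ together with
\begin{enumerate}[\upshape(i)]
\item one other walk, which is complete, if $\beta-k$ is even;
\item two other walks, if $\beta-k$ is odd.
\end{enumerate}
\end{thm}

For these graphs, this solves the embedding problem behind \cite{CLP}.

\begin{thm}\label{thm-range}
Let $G$ be as in Theorem~\ref{thm-prescribed}. Then $G$ has a polarization of genus $g$ with a complete walk if and only if $\beta-\nu\le 2g\le\beta$.
\end{thm}

For a simple graph we have $\nu\le A/3$, and the first inequality gives the valence bound $2A/S\le 3+(6g-3)/S$ of \cite{CLP}.

\subsubsection{Two complete walks}

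If a polarization has two complete walks, then both are Euler circuits and there is no other leftward walk. By \eqref{eq-euler}, $A-S$ is then even. Such embeddings are called \emph{bi-eulerian}.

\begin{thm}\label{thm-bieuler}
Let $D$ be an Eulerian digraph that is $6$-edge-connected, or has three edge-disjoint spanning trees. If $A-S$ is even, then $D$ has an alternating polarization with two complete walks. If $A-S$ is odd, then $D$ has an alternating polarization with exactly three leftward walks, one of which is complete.
\end{thm}

The thresholds in these three theorems are optimal. The example in part (c) below is due to Ellingham and Ellis-Monaghan \cite{EE2}.

\begin{prop}\label{prop-sharp}\leavevmode
\begin{enumerate}[\upshape(a)]
\item For every odd $k\ge3$ there is a simple $8$-regular $6$-edge-connected graph with an Euler circuit $W$ such that every polarization having $W$ as a leftward walk has at least $k$ other leftward walks.
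\item There is a $6$-edge-connected graph with $\beta-\nu=10$ that has no polarization of genus $5$ with a complete walk.
\item For every $k\ge3$ there is a $4$-edge-connected Eulerian digraph with $A-S=k$ whose alternating polarizations all have at least $k$ leftward walks.
\end{enumerate}
\end{prop}

\subsubsection{Shortest complete walks}

Let $\operatorname{cp}(G)$ be the length of a shortest closed walk through all the edges of $G$, a \emph{Chinese postman walk}. It can be computed in polynomial time \cite{EJ}, and it bounds the length of a complete walk from below. Deciding whether the bound is attained is NP-complete for $3$-connected cubic planar graphs \cite{EE1}. For slightly larger valence it is always attained.

\begin{thm}\label{thm-postman}
Every loopless $3$-edge-connected graph $G$ with minimum valence at least $5$ has a polarization with a complete walk of length $\operatorname{cp}(G)$.
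\end{thm}

\subsubsection{Arbitrary connectivity}

\begin{thm}\label{thm-algo}
There are deterministic polynomial-time algorithms that find
\begin{enumerate}[\upshape(a)]
\item given a graph and an extendable family $\cW$, a polarization of largest genus among those having all members of $\cW$ as leftward walks;
\item given an Eulerian digraph, an alternating polarization of largest genus.
\end{enumerate}
\end{thm}

\subsection{Some related problems}

\subsubsection{First problem: free orientations}
Theorem~\ref{thm-algo}(b) decides whether a digraph has a bi-eulerian embedding. For an undirected graph with small edge cuts, the Eulerian orientation must be chosen as well. We do not know the complexity of that problem.

\subsubsection{Second problem: valence four}
Does the conclusion of Theorem~\ref{thm-postman} hold for every $4$-edge-connected graph?

\subsection{Relation to the literature}

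The model for our results is the theorem of Jungerman \cite{J} and Xuong \cite{X} that a graph with two edge-disjoint spanning trees, and hence every $4$-edge-connected graph, has a polarization with at most two leftward walks. Nebesk\'y \cite{N} gave a dual formula for the maximum genus, and Furst, Gross and McGeoch \cite{FGM} computed it by matroid parity. Bonnington \cite{B} and Archdeacon, Bonnington and \v Sir\'a\v n \cite{ABS} extended the formulas of Xuong and Nebesk\'y to prescribed faces. As is observed in \cite{EE3}, usable sufficient conditions have been hard to extract from these extensions. We know of no earlier polynomial-time algorithm for the general problem in Theorem~\ref{thm-algo}(a).

Embeddings with a complete walk also arise in DNA self-assembly. Jonoska, Seeman and Wu \cite{JSW} proved that every graph has one, and Ellingham and Ellis-Monaghan \cite{EE1} studied them under the name \emph{edge-outer embeddings}.

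The conclusion of Theorem~\ref{thm-prescribed} was known for an Euler circuit of a complete graph \cite{BCMM}, for Steiner triple systems and Latin squares of odd order \cite{GGS,GMS}, and for an Euler circuit of a graph whose valences are all $2$ modulo $4$ \cite{EE2}. The closest result is that of Ellingham and Ellis-Monaghan \cite{EE3}. It treats any circuit decomposition of an Eulerian graph in which every vertex has at least $(4S+2)/5$ neighbours. For $S\ge8$ such a graph is $7$-edge-connected. Theorem~\ref{thm-range} for $K_S$, with $S\ge9$ and $S\equiv1,3\pmod 6$, gives the cases of the optimality conjecture left open in \cite{CLP}. That conjecture, however, already follows from the theorem of Grannell, Griggs and \v Sir\'a\v n \cite{GGS}.

Edmonds \cite{E} showed in 1965 that every Eulerian graph has a bi-eulerian embedding in some surface, and pointed out that his method does not control orientability. Alternating polarizations of general Eulerian digraphs were studied by Bonnington, Conder, Morton and McKenna \cite{BCMM}, and orientable bi-eulerian embeddings in \cite{EE2,EE3}. For digraphs with all indegrees equal to $2$, the existence of such an embedding was studied in \cite{ABJ} and shown to be decidable in polynomial time by Geelen, Iwata and Murota \cite{GIM}. See \cite{WY} for recent examples in that class.

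Our method has the following sources. Counting circuits by the nullity of a matrix goes back to Cohn and Lempel \cite{CL}, and over the reals to Bouchet \cite{Bou}. The exchange in Lemma~\ref{lem-sign} is the usual merging of three faces at a vertex, as in \cite{EE3}. Proposition~\ref{prop-structure} is a geometric form of the hard direction of the min--max theorems of Lov\'asz \cite{L} and of Geelen, Iwata and Murota \cite{GIM}. We give a direct proof of the form we need, so that the proofs of Theorems \ref{thm-prescribed}, \ref{thm-range}, \ref{thm-bieuler} and \ref{thm-postman} are self-contained.

\subsection{Structure of the article}

Section~\ref{sec-operations} reduces the embedding problems to conditions on signs. Section~\ref{sec-lagrangian} contains the linear algebra. Section~\ref{sec-inequalities} proves an inequality valid for every balanced digraph, from which Theorems \ref{thm-prescribed}--\ref{thm-bieuler} are derived in Section~\ref{sec-main} and Theorem~\ref{thm-postman} in Section~\ref{sec-postman}. Section~\ref{sec-algo} gives the algorithms, and Appendix~\ref{app} proves Proposition~\ref{prop-sharp}.

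\section{Operations on transition systems}\label{sec-operations}

Let $D$ be a balanced digraph. Write $I(v)$ and $O(v)$ for the sets of arcs entering and leaving $v$, and $d(v)$ for their common size. A \emph{transition system} is a permutation $\pi$ of the arcs with $\pi(I(v))=O(v)$ for all $v$. We write $c(\pi)$ for the number of cycles of any permutation $\pi$.

If $\tau$ and $\pi$ are transition systems, then $\tau^{-1}\pi$ permutes each $I(v)$. Let $\sgn_v(\tau,\pi)$ be the sign of this permutation. We call $\tau$ and $\pi$ \emph{compatible} if $\tau^{-1}\pi$ is a single cycle on each $I(v)$. This relation is symmetric, and every $\tau$ is compatible with some $\pi$. Compatibility implies
\begin{equation}\label{eq-sign}
\sgn_v(\tau,\pi)=(-1)^{d(v)-1}\qquad\text{for every vertex }v.
\end{equation}

\begin{lem}\label{lem-sign}
If $\tau$ and $\pi$ satisfy \eqref{eq-sign}, then some transition system $\pi'$ compatible with $\tau$ has $c(\pi')\le c(\pi)$.
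\end{lem}

\begin{proof}
We first show that for any permutation $\alpha$ of a $d$-element set there is a $d$-cycle $\theta$ with $c(\alpha\theta)\le2$. Start with any $d$-cycle $\theta$, and suppose that three points lie in different cycles of $\alpha\theta$. For both $3$-cycles $t$ on these points we have $c(\alpha\theta t)=c(\alpha\theta)-2$, and for one of them $\theta t$ is again a $d$-cycle. Replace $\theta$ by this $\theta t$ and repeat.

Now fix a vertex $v$. For $b\in O(v)$, let $\rho(b)$ be the first of the arcs $b,\pi(b),\pi^2(b),\dots$ that lies in $I(v)$. Then
\[ c(\pi)=c_0+c\bigl(\rho\pi|_{I(v)}\bigr), \]
where $c_0$ counts the cycles of $\pi$ that avoid $v$. Neither $c_0$ nor the bijection $\rho\colon O(v)\to I(v)$ depends on $\pi|_{I(v)}$. Choose $\theta$ as above for $\alpha=\rho\tau|_{I(v)}$, and replace $\pi|_{I(v)}$ by $\tau\theta$. By \eqref{eq-sign}, the permutations $\alpha\theta$ and $\rho\pi|_{I(v)}$ have the same sign, so their numbers of cycles have the same parity. Since $c(\alpha\theta)\le2$, the replacement does not increase $c(\pi)$. Do this at each vertex in turn.
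\end{proof}

We next translate polarizations into this language. The darts of a graph $G$ form an Eulerian digraph, and reversal $\iota(a)=\bar a$ is a transition system of it. A transition system $\lambda$ of this digraph comes from a polarization exactly when $\iota\lambda$ is a single cycle on the darts entering each vertex.

For an extendable family $\cW$, the \emph{residual digraph} $R$ consists of the darts not used by $\cW$, with their ends. It is balanced.

\begin{lem}\label{lem-residual}
For each extendable family $\cW$ there is a transition system $\tau$ of $R$ with the following property. The polarizations having all members of $\cW$ as leftward walks correspond bijectively to the transition systems $\pi$ of $R$ compatible with $\tau$, and their remaining leftward walks are the cycles of $\pi$.

Every family of edge-disjoint circuits is extendable. For such a family, $\tau(\bar b)=\bar a$ whenever $b$ follows $a$ in one of the circuits, and $\tau(a)=\bar a$ whenever the edge of $a$ lies in none of them.
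\end{lem}

\begin{proof}
The family $\cW$ prescribes $\lambda$ on the darts it uses. Let $v$ be a vertex of $R$. On the darts entering $v$, the prescribed part of $\iota\lambda$ is a proper restriction of a cyclic permutation, so it arranges these darts into disjoint paths. The last darts of the paths are the arcs of $R$ entering $v$. The reverses of their first darts are the arcs of $R$ leaving $v$. For a path from $x$ to $a$, put $\tau(a)=\bar x$.

Extend $\lambda$ by a transition system $\pi$ of $R$. Then $\iota\lambda$ sends the last dart $a$ of a path to the first dart of the path ending at $\tau^{-1}\pi(a)$. Hence $\iota\lambda$ is a single cycle at $v$ if and only if $\tau^{-1}\pi$ is. This proves the first assertion.

For edge-disjoint circuits, the prescribed part of $\iota\lambda$ consists of the steps $a\mapsto\bar b$, where $b$ follows $a$ in a circuit. The dart $\bar b$ is unused. These steps therefore form disjoint paths of length one, which can be completed to a single cycle at each vertex. The formula for $\tau$ follows from its definition.
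\end{proof}

\begin{lem}\label{lem-alternating}
The alternating polarizations of an Eulerian digraph $D$ correspond bijectively to the compatible pairs $(\sigma,\pi)$ of transition systems of $D$. The leftward walks are the cycles of $\sigma$ and the reverses of the cycles of $\pi$.
\end{lem}

\begin{proof}
Regard each arc as a dart. A polarization is alternating exactly when $\lambda$ maps arcs to arcs, and hence reversed arcs to reversed arcs. The transition systems $\lambda$ on the darts with this property are given by
\[ \lambda(a)=\sigma(a),\qquad \lambda(\bar a)=\overline{\pi^{-1}(a)}, \]
where $\sigma$ and $\pi$ are transition systems of $D$. At a vertex $v$, the map $\iota\lambda$ exchanges $I(v)$ with the set of reverses of $O(v)$, and its square on $I(v)$ is $\pi^{-1}\sigma$. So it is a single cycle if and only if $\pi^{-1}\sigma$ is a single cycle on $I(v)$.
\end{proof}

\section{Results on Lagrangian subspaces}\label{sec-lagrangian}

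A \emph{split space} is a sum $H=H^+\oplus H^-$ of two Euclidean spaces of the same dimension $n$, with the symmetric bilinear form
\[ \langle x,y\rangle=x^+\cdot y^+-x^-\cdot y^- . \]
A subspace is \emph{isotropic} if the form vanishes identically on it, and \emph{Lagrangian} if it is isotropic of dimension $n$. The Lagrangians are the graphs of the isometries $H^+\to H^-$. They form a copy of the orthogonal group $\mathrm O(n)$, whose connected components we call \emph{families}. There are two families if $n\ge1$, and one if $n=0$.

Let $Y$ be a hyperplane of a Lagrangian $L$. Exactly one other Lagrangian contains $Y$, obtained by composing the isometry with a reflection. It lies in the other family, and we call it the \emph{neighbour} of $L$ along $Y$.

\begin{lem}\label{lem-neighbour}
Let $L$ and $M$ be Lagrangians.
\begin{enumerate}[\upshape(a)]
\item $\dim(L\cap M)\equiv n\pmod 2$ if and only if $L$ and $M$ lie in the same family.
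\item Let $L'$ be the neighbour of $L$ along $Y$. If $L\cap M\subset Y$, then $\dim(L'\cap M)=\dim(L\cap M)+1$. Otherwise $L'\cap M=Y\cap M$, which is a hyperplane of $L\cap M$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) holds because an orthogonal map whose fixed space has codimension $j$ has determinant $(-1)^j$.

For (b), note that $Y\cap M$ has codimension at most one in $L'\cap M$. If $L\cap M\subset Y$, the claim therefore follows from (a). Otherwise take $x\in (L\cap M)\setminus Y$. Every vector of $L'\cap M$ is orthogonal to $Y$ and to $x$. It thus lies in $L^\perp=L$, and so in $L\cap L'=Y$.
\end{proof}

Now let $H=\bigoplus_{s\in\cS}H_s$ be an orthogonal sum of split spaces, indexed by a finite nonempty set $\cS$. For $X\subset\cS$, put $H_X=\bigoplus_{s\in X}H_s$. We write $x_X$ and $U_X$ for the projections to $H_X$ of a vector $x$ and a subspace $U$. Choose a family $\cM_s$ in each $H_s$, and put
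\[ \cM=\Bigl\{\bigoplus_{s\in\cS}M_s : M_s\in\cM_s\Bigr\},\qquad
\delta(L)=\min_{M\in\cM}\dim(L\cap M). \]
We call $M\in\cM$ \emph{optimal} for $L$ if it attains this minimum.

The set $\cM$ is a connected real-analytic manifold, and it lies in one family of $H$. Let $U\subset H$ be a fixed subspace. If $M$ is the graph of $Q$, then $U\cap M$ is the kernel of the map $u\mapsto u^--Qu^+$ on $U$. The minors of this map are analytic functions on $\cM$. Consequently:
\begin{equation}\label{eq-generic}
\parbox{0.8\textwidth}{$\dim(U\cap M)$ takes its minimum on an open dense subset of $\cM$, and on that subset $U\cap M$ depends continuously on $M$.}
\end{equation}

\begin{prop}\label{prop-structure}
For every Lagrangian $L$ of $H$ there are a partition $\cX$ of $\cS$ and a subspace $Y\subset L$ such that $Y_X$ is isotropic for every $X\in\cX$ and
\[ \delta(L)\le|\cX|-\codim_LY . \]
\end{prop}

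\begin{proof}
Write $\delta=\delta(L)$ and $N(M)=L\cap M$. If $\delta=0$, take $Y=L$ and the partition with one class. So assume $\delta\ge1$. In Steps 1--3 we suppose that the spaces $N(M)$, with $M$ optimal, span $L$. Step 4 removes this assumption.

Let $\Omega\subset\cM$ be the set on which $\dim(L\cap H_X\cap M)$ is minimal for every $X\subset\cS$. By \eqref{eq-generic} it is open and dense, and its members are optimal. For each $X$, the number
\[ r(X)=\dim N(M)_X=\delta-\dim(L\cap H_{\cS\setminus X}\cap M) \]
is the same for all $M\in\Omega$.

\smallskip
\textbf{Step 1.} \emph{We have $r(\{s\})\le1$ for every $s$.}
Suppose that $M\in\Omega$ and $\dim N(M)_s\ge2$. Replace $M_s$ by its neighbour along a hyperplane that does not contain $N(M)_s$. This replaces $M$ by one of its neighbours. By Lemma~\ref{lem-neighbour}(b), the intersection with $L$ becomes a hyperplane of $N(M)$, and its projection to $H_s$ is still nonzero. We can therefore repeat the operation. After the two replacements we are back in $\cM$, with an intersection of dimension $\delta-2$. This is a contradiction.

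Call $s$ \emph{active} if $r(\{s\})=1$. For $M\in\Omega$ and $s$ active, the kernel of the projection $N(M)\to H_s$ is a hyperplane of $N(M)$. Two active indices $s,t$ give the same hyperplane exactly when $r(\{s,t\})=1$. This divides the active indices into classes $X_1,\dots,X_m$ that do not depend on $M\in\Omega$. Each
\[ \ell_i(M)=N(M)_{X_i} \]
is a line. Since $N(M)\subset\bigoplus_i\ell_i(M)$, we have $\delta\le m$.

\smallskip
\textbf{Step 2.} \emph{If $M,M'\in\Omega$ differ only at one index $t\notin X_i$, then $\ell_i(M)=\ell_i(M')$.}
The kernel of $N(M)\to H_t$ is either all of $N(M)$ or a hyperplane different from the one belonging to $X_i$. So there is $x\in N(M)$ with $x_t=0$ and $x_{X_i}\ne0$. This vector also lies in $N(M')$, and $x_{X_i}$ spans both lines.

\smallskip
\textbf{Step 3.} \emph{Each $L_{X_i}$ is isotropic.}
A \emph{hybrid} of $M,M'\in\cM$ is a member of $\cM$ that agrees at every index with $M$ or with $M'$. Call the pair $(M,M')$ \emph{good} if all its hybrids lie in $\Omega$. Each of the finitely many ways of forming a hybrid is a coordinate projection $\cM\times\cM\to\cM$. Hence the good pairs are open and dense in $\cM\times\cM$.

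Take a good pair, and let $M''$ agree with $M'$ on $X_i$ and with $M$ elsewhere. Changing one index at a time and applying Step 2, we get $\ell_i(M'')=\ell_i(M')$. Let $x\in N(M)$ and $y\in N(M'')$. Then $\langle x,y\rangle=0$, because both vectors lie in $L$. For $t\notin X_i$ we also have $\langle x_t,y_t\rangle=0$, because both components lie in $M_t$. Subtracting gives $\langle x_{X_i},y_{X_i}\rangle=0$. Thus
\[ N(M)_{X_i}\perp N(M')_{X_i} \]
for all good pairs. By the continuity in \eqref{eq-generic}, this holds for all optimal $M$ and $M'$. These spaces $N(M)$ span $L$, so $L_{X_i}$ is isotropic.

If $t$ is not active, then $N(M)_t=0$ for $M\in\Omega$. By continuity this holds for all optimal $M$, so $L_t=0$. Add the inactive indices to $X_1$. The resulting partition has $m\ge\delta$ classes, and the proposition holds with $Y=L$.

\smallskip
\textbf{Step 4.} \emph{The general case.}
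We use downward induction on $\delta$. If $\delta=\dim L$, the optimal intersections span $L$ and the case above applies. Suppose that they do not span $L$. Choose a hyperplane $Y_0$ of $L$ containing all of them, and let $L'$ be the neighbour of $L$ along $Y_0$.

If $M$ is optimal for $L$, then $\dim(L'\cap M)=\delta+1$ by Lemma~\ref{lem-neighbour}(b). For any other $M\in\cM$, part (a) of that lemma gives $\dim(L\cap M)\ge\delta+2$, so $\dim(L'\cap M)\ge\delta+1$. Hence $\delta(L')=\delta+1$. By induction there are $\cX$ and $Y'\subset L'$ as required for $L'$. Put $Y=Y'\cap Y_0$. Its projections to the classes are isotropic, and
\[ \codim_LY\le\codim_{L'}Y'+1\le|\cX|-\delta. \qedhere \]
\end{proof}

\section{Structural inequalities}\label{sec-inequalities}

Let $D$ be a balanced digraph, not necessarily connected. Let $\cS$ be a partition of its vertices into sets called \emph{sites}. Two transition systems $\pi_0$ and $\pi$ are \emph{equivalent} if
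\[ \prod_{v\in s}\sgn_v(\pi_0,\pi)=1\qquad\text{for every site }s. \]
In that case $\pi_0^{-1}\pi$ is even, so $c(\pi)\equiv c(\pi_0)\pmod2$.

For a partition $\cX$ of the vertices, let $E(\cX)$ be the set of arcs joining different classes. For a set $X$ of vertices, let $\partial X$ be the set of arcs with exactly one end in $X$. We write $\kappa$ for the number of components of a digraph, isolated vertices included.

\begin{thm}\label{thm-master}
For every transition system $\pi_0$ of $D$ there are an equivalent transition system $\pi$ and a partition $\cX$ of the vertices into unions of sites such that
\begin{equation}\label{eq-master}\tag{$\star$}
c(\pi)\le|\cX|+\kappa\bigl(D-E(\cX)\bigr)-\tfrac12|E(\cX)| .
\end{equation}
\end{thm}

\subsection{The Lagrangian of circulations}\label{ss-circ}

For a vertex $v$, let $H_v^+\subset\R^{I(v)}$ and $H_v^-\subset\R^{O(v)}$ be the spaces of vectors with coordinate sum zero. Form the split spaces
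\[ H_v=H_v^+\oplus H_v^-,\qquad H_s=\bigoplus_{v\in s}H_v,\qquad H=\bigoplus_{s\in\cS}H_s . \]
If $D$ has $S$ vertices and $A$ arcs, the Lagrangians of $H$ have dimension $\sum_v(d(v)-1)=A-S$.

Let $Z$ be the space of \emph{circulations} of $D$: the real functions on the arcs that have the same sum on $I(v)$ as on $O(v)$, for every $v$. Its dimension is $A-S+\kappa(D)$. For $z\in Z$, let $\mu_v(z)$ be the common mean of $z$ on $I(v)$ and on $O(v)$. Define $\Phi\colon Z\to H$ by
\[ \Phi(z)_v=\bigl(z|_{I(v)}-\mu_v(z),\ z|_{O(v)}-\mu_v(z)\bigr). \]
The means cancel in the form on $H_v$, so that
\[ \langle\Phi(z)_v,\Phi(z')_v\rangle=\sum_{a\in I(v)}z(a)z'(a)-\sum_{a\in O(v)}z(a)z'(a). \]
When we sum over a set $X$ of vertices, the arcs inside $X$ cancel too:
\begin{equation}\label{eq-cut}
\langle\Phi(z)_X,\Phi(z')_X\rangle
=\sum_{a\in\partial X\text{ entering }X}z(a)z'(a)-\sum_{a\in\partial X\text{ leaving }X}z(a)z'(a).
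\end{equation}
In particular $L=\Phi(Z)$ is isotropic. The kernel of $\Phi$ consists of the functions that are constant on each component. Hence $\dim L=A-S$, and $L$ is Lagrangian.

A transition system $\pi$ permutes coordinates, and so gives isometries $H_v^+\to H_v^-$. Let $M(\pi)=\bigoplus_sM_s(\pi)$ be the Lagrangian formed by their graphs. We have $\Phi(z)\in M(\pi)$ if and only if $z\circ\pi=z$, and every $\pi$-invariant function is a circulation. Therefore
\begin{equation}\label{eq-count}
\dim\bigl(L\cap M(\pi)\bigr)=c(\pi)-\kappa(D).
\end{equation}

Let $\cM_s$ be the family of $M_s(\pi_0)$, and define $\cM$ and $\delta(L)$ as in Section~\ref{sec-lagrangian}. The determinant of a permutation acting on the vectors of sum zero is its sign. So $M(\pi)\in\cM$ if and only if $\pi$ is equivalent to $\pi_0$. The next lemma shows that general isometries do no better than permutations.

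\begin{lem}\label{lem-round}
The least value of $c(\pi)$, over all $\pi$ equivalent to $\pi_0$, is $\kappa(D)+\delta(L)$.
\end{lem}

\begin{proof}
Call a Lagrangian of $H_s$ \emph{combinatorial} if it comes from bijections $I(v)\to O(v)$ for $v\in s$. Let $M$ be optimal and let $s$ be a site. By \eqref{eq-count}, it suffices to show that $M_s$ can be replaced by a combinatorial member of $\cM_s$ so that $M$ stays optimal. We can then treat the sites one by one.

Put $M^*=\bigoplus_{t\ne s}M_t$ and $\delta_0=\dim(L\cap M^*)$. For a Lagrangian $K$ of $H_s$, put $N^K=L\cap(M^*\oplus K)$. Then
\[ \dim N^K=\delta_0+\dim (N^K)_s , \]
and in particular $\delta(L)\ge\delta_0$.

Start with any combinatorial $K$. Suppose that some $x\in N^K$ has $x_s\ne0$. Then $x_v^+\ne0$ for some $v\in s$. As $x_v^+$ has sum zero, there are $a,b\in I(v)$ with $x_v^+(a)\ne x_v^+(b)$. Compose the bijection at $v$ with the transposition $(a\ b)$. This replaces $K$ by its neighbour along the hyperplane $\{y\in K: y_v^+(a)=y_v^+(b)\}$, which does not contain $x_s$. By Lemma~\ref{lem-neighbour}(b), $\dim N^K$ decreases by one. Repeating this, we reach a combinatorial $K$ with $\dim N^K=\delta_0$.

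If $K\in\cM_s$, we are done. Otherwise Lemma~\ref{lem-neighbour}(a) gives $\delta(L)\ne\delta_0$, so $\delta(L)\ge\delta_0+1$. In this case $H_s\ne0$, so some $v\in s$ has $d(v)\ge2$. One more transposition at $v$ gives a combinatorial $K'\in\cM_s$ with $\dim N^{K'}\le\delta_0+1$.
\end{proof}

\subsection{Isotropy on cuts}

\begin{lem}\label{lem-cuts}
Let $\cX$ be a partition of the vertices, and put $E=E(\cX)$. If $Y\subset L$ is a subspace such that $Y_X$ is isotropic for every $X\in\cX$, then
\[ \codim_LY\ge\tfrac12|E|+\kappa(D)-\kappa(D-E). \]
\end{lem}

\begin{proof}
Put $Z'=\Phi^{-1}(Y)$, so that $\codim_ZZ'=\codim_LY$. For $X\in\cX$, the right side of \eqref{eq-cut} is a nondegenerate form on $\R^{\partial X}$, and it vanishes on the space of restrictions $Z'|_{\partial X}$. Hence
\[ \dim Z'|_{\partial X}\le\tfrac12|\partial X| . \]
Choose $B\subset E$ such that the restriction map $Z'|_E\to\R^B$ is an isomorphism. The coordinates in $B\cap\partial X$ are independent on $Z'$, so $|B\cap\partial X|\le\frac12|\partial X|$. Each arc of $E$ lies in $\partial X$ for exactly two classes $X$. Summing over the classes gives $2|B|\le|E|$, that is, $\dim Z'|_E\le\frac12|E|$.

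The kernel of the restriction map $Z\to\R^E$ is the space of circulations of $D-E$. Thus $\dim Z|_E=|E|+\kappa(D)-\kappa(D-E)$. The lemma follows, since $\codim_ZZ'\ge\dim Z|_E-\dim Z'|_E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-master}]
Take $\pi$ attaining the minimum in Lemma~\ref{lem-round}. Take $\cX$ and $Y$ from Proposition~\ref{prop-structure}, and view $\cX$ as a partition of the vertices. Then
\[ c(\pi)=\kappa(D)+\delta(L)\le\kappa(D)+|\cX|-\codim_LY , \]
and Lemma~\ref{lem-cuts} gives \eqref{eq-master}.
\end{proof}

\subsection{Inequalities for the number of faces}

For an Eulerian digraph $D$ and an integer $r\ge1$, put
\[ t_r(D)=\max_{\cX}\ \bigl(r(|\cX|-1)-|E(\cX)|\bigr), \]
where $\cX$ runs over all partitions of the vertices. The partition with one class shows that $t_r(D)\ge0$. If $D$ has $r$ edge-disjoint spanning trees, then $t_r(D)=0$. The same is true if $D$ is $2r$-edge-connected, since then $|E(\cX)|\ge r|\cX|$ whenever $|\cX|\ge2$.

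\begin{cor}\label{cor-faces}
Let $D$ be an Eulerian digraph.
\begin{enumerate}[\upshape(a)]
\item Every transition system $\tau$ is compatible with some $\pi$ satisfying
\[ c(\pi)\le2+\tfrac12t_4(D). \]
\item There is a compatible pair $(\sigma,\pi)$ with
\[ c(\sigma)+c(\pi)\le3+t_3(D). \]
\end{enumerate}
\end{cor}

\begin{proof}
For a partition $\cX$ of the vertices, put $e=|E(\cX)|$ and $k=\kappa(D-E(\cX))$. Then $|\cX|\le k$. The partition into the $k$ components of $D-E(\cX)$ is crossed by the same $e$ arcs, so $r(k-1)-e\le t_r(D)$.

(a) Let each vertex be a site, and choose $\pi_0$ compatible with $\tau$. Theorem~\ref{thm-master} gives $\cX$ and a system $\pi$ satisfying \eqref{eq-sign} with
\[ c(\pi)\le2k-\tfrac12e\le2+\tfrac12t_4(D). \]
Now apply Lemma~\ref{lem-sign}.

(b) Apply Theorem~\ref{thm-master} to the disjoint union of two copies of $D$, taking the two copies of each vertex as one site. A transition system of the union is a pair $(\sigma,\pi)$ of transition systems of $D$. Start from a compatible pair $(\sigma_0,\pi_0)$. A pair $(\sigma,\pi)$ is equivalent to it if and only if
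\[ \sgn_v(\sigma,\pi)=\sgn_v(\sigma_0,\pi_0)=(-1)^{d(v)-1}\qquad\text{for all }v. \]
A partition into unions of sites is given by a partition $\cX$ of the vertices of $D$. It is crossed by $2e$ arcs, whose removal leaves $2k$ components. So some equivalent pair satisfies
\[ c(\sigma)+c(\pi)\le|\cX|+2k-e\le3k-e\le3+t_3(D). \]
Apply Lemma~\ref{lem-sign} with $\tau=\sigma$.
\end{proof}

Part (a), applied to the digraph of all darts of a graph with $\tau=\iota$, recovers the theorem of Jungerman and Xuong on graphs with two edge-disjoint spanning trees.

\section{Theorems \ref{thm-prescribed}, \ref{thm-range} and \ref{thm-bieuler}}\label{sec-main}

\subsection{Proof of Theorem~\ref{thm-prescribed}}

The family $\cW$ is extendable by Lemma~\ref{lem-residual}. Its residual digraph $R$ contains at least one dart of every edge, so $R$ is Eulerian and has the same vertices as $G$. If $G$ has four edge-disjoint spanning trees, then so does $R$. If $G$ is $7$-edge-connected, then $R$ is $8$-edge-connected, because its cuts are even. In both cases $t_4(R)=0$.

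By Corollary~\ref{cor-faces}(a) and Lemma~\ref{lem-residual}, some polarization has the members of $\cW$ as leftward walks, together with one or two others. By \eqref{eq-euler}, the number of other walks is congruent to $\beta+1-k$ modulo $2$. If there is only one, it contains every arc of $R$ and is therefore complete. \qed

\subsection{Proof of Theorem~\ref{thm-range}}

Suppose that a polarization of genus $g$ has a complete walk. By \eqref{eq-euler} it has $\beta-2g$ other leftward walks. Together they use at most one dart of each edge, so they are edge-disjoint circuits. Each of them contains a cycle, and hence $0\le\beta-2g\le\nu$.

Conversely, suppose that $0\le\beta-2g\le\nu$. Choose $k=\beta-2g$ edge-disjoint cycles, and direct each of them. Theorem~\ref{thm-prescribed}(i) gives a polarization with a complete walk and with $k+1$ leftward walks in all. Its genus is $g$ by \eqref{eq-euler}. \qed

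\subsection{Proof of Theorem~\ref{thm-bieuler}}

We have $t_3(D)=0$. By Corollary~\ref{cor-faces}(b) and Lemma~\ref{lem-alternating}, there is an alternating polarization with $F=c(\sigma)+c(\pi)\le3$ leftward walks. By \eqref{eq-euler}, $F\equiv A-S\pmod2$. If $A-S$ is even, then $c(\sigma)=c(\pi)=1$ and both walks are complete. If $A-S$ is odd, then $F=3$ and one of $\sigma,\pi$ is a single cycle. \qed

\section{Theorem~\ref{thm-postman}}\label{sec-postman}

Let $J$ be a smallest set of edges such that all valences of $G-J$ are even. By minimality, $J$ contains no cycle. In any closed walk through all the edges, those used an odd number of times form a subgraph with even valences. So at least $|J|$ edges are used twice or more, and $\operatorname{cp}(G)\ge A+|J|$. It suffices to find a complete walk of length $A+|J|$.

Orient the edges of $G-J$ to form a balanced digraph $D_0$, discarding isolated vertices. The cycles of a transition system $\sigma$ of $D_0$ are edge-disjoint circuits of $G$. Their residual digraph $R$ does not depend on $\sigma$: it consists of the reversed arcs of $D_0$ and both darts of each edge of $J$. It is Eulerian and has $A+|J|$ arcs. Let $\tau_\sigma$ be the transition system of $R$ given by Lemma~\ref{lem-residual}. By the formula in that lemma, changing $\sigma$ by a transposition at a vertex changes $\tau_\sigma$ by a transposition at the same vertex.

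Call a vertex \emph{free} if its valence in $G-J$ is at least $4$. At a free vertex such a transposition is available. Every other vertex meets at least three edges of $J$. Since $J$ contains no cycle, there is at least one free vertex.

Let the free vertices form one site of $R$, and let each other vertex be a site by itself. Fix $\sigma$, and take a system $\pi_0$ compatible with $\tau_\sigma$. If $c(\pi_0)$ is even, change $\pi_0$ by a transposition at a free vertex, so that $c(\pi_0)$ becomes odd. Let $\pi$ and $\cX$ be given by Theorem~\ref{thm-master}. Then $c(\pi)$ is odd. We claim that $c(\pi)=1$.

If $|\cX|=1$, then \eqref{eq-master} gives $c(\pi)\le2$, and the claim follows. Suppose that $|\cX|\ge2$, and let $X$ be the vertex set of a component of $R-E(\cX)$. Let $e_G(X)$ and $e_J(X)$ count the edges of $G$ and of $J$ with exactly one end in $X$. In $R$ we have
\[ |\partial X|=e_G(X)+e_J(X). \]
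This number is even and at least $3$, so it is at least $4$. If $X$ contains no free vertex, then, as $J$ contains no cycle,
\[ e_J(X)\ge3|X|-2(|X|-1)=|X|+2 . \]
In this case $|\partial X|\ge8$. Indeed, if $|X|\ge2$ then $e_G(X)\ge e_J(X)\ge4$, and if $|X|=1$ then $e_G(X)\ge5$ because $G$ has no loops.

Only one class of $\cX$ contains free vertices, so at least $|\cX|-1$ components contain none. Summing over the components gives
\[ 2|E(\cX)|\ge4\,\kappa\bigl(R-E(\cX)\bigr)+4(|\cX|-1). \]
Now \eqref{eq-master} gives $c(\pi)\le1$, which proves the claim.

At each vertex that is not free, $\tau_\sigma$ and $\pi$ satisfy the sign condition \eqref{eq-sign}. At each free vertex where the condition fails, change $\sigma$ by a transposition. Then \eqref{eq-sign} holds everywhere. By Lemmas \ref{lem-sign} and \ref{lem-residual}, some polarization of $G$ has a leftward walk consisting of all the arcs of $R$. This walk is complete and has length $A+|J|$. \qed

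\section{Theorem~\ref{thm-algo}}\label{sec-algo}

We use the following consequence of the algorithm of Geelen, Iwata and Murota \cite{GIM}; see also \cite{GI} and \cite[\S7.3]{M}.

\begin{quotation}
Let $K$ be a rational skew-symmetric matrix. Let $T$ be a skew-symmetric matrix of the same size whose entries above the diagonal are zeros or distinct indeterminates. Then the rank of $K+T$ can be computed in deterministic polynomial time.
\end{quotation}

One can then also find values in $\{0,1\}$ for the indeterminates that attain this rank. Indeed, each principal Pfaffian has degree at most one in each indeterminate. So one of the two values of any given indeterminate preserves the rank, and the values can be fixed in turn.

By Lemmas \ref{lem-sign}--\ref{lem-alternating}, both parts of the theorem reduce to minimizing $c(\pi)$ over an equivalence class of transition systems. For (a), the digraph is the residual digraph and the sites are its vertices. For (b), the digraph and the sites are those in the proof of Corollary~\ref{cor-faces}(b). The proofs of Lemmas \ref{lem-sign} and \ref{lem-round} are polynomial-time procedures. It remains to find an optimal rational $M\in\cM$, in the notation of Section~\ref{ss-circ}.

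Identify each $H_s^-$ with $H_s^+$ by means of $\pi_0$, and choose a rational basis of $H_s^+$. For $x\in H$, let $p$ be the coordinates of $x^++x^-$ in these bases, and let $q$ be the coordinates of $x^+-x^-$ in the dual bases. Then $\langle x,x\rangle=p^{\mathsf T}q$ and $M(\pi_0)=\{q=0\}$.

Let $T$ run over the real skew-symmetric matrices that are block diagonal, with one block for each site. The Lagrangians $M_T=\{q+Tp=0\}$ lie in $\cM$, since $T$ can be deformed to $0$. They are exactly the members of $\cM$ that meet $\{p=0\}$ trivially. By \eqref{eq-generic}, one of them is optimal.

Let $U=\{p:(p,q)\in L\text{ for some }q\}$. By isotropy and a dimension count, $L\cap\{p=0\}=\{0\}\times U^\perp$. Hence the rule $(p',p)\mapsto p'^{\mathsf T}q$, where $(p,q)\in L$, defines a bilinear form on $U$. It is skew-symmetric because $L$ is isotropic. Extend it to a rational skew-symmetric matrix $K$, and let the rows of a rational matrix $C$ be a basis of $U^\perp$. Then
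\[ L=\{(p,\,Kp+C^{\mathsf T}y):Cp=0\}. \]
It follows that $L\cap M_T$ is isomorphic to the kernel of
\[ \begin{pmatrix}K+T&C^{\mathsf T}\\-C&0\end{pmatrix}. \]
The result quoted above finds a matrix $T$, with entries in $\{0,\pm1\}$, for which this matrix has largest rank. The corresponding $M_T$ is optimal. \qed

\appendix
\section{Optimality of the thresholds}\label{app}

\begin{proof}[Proof of Proposition~\ref{prop-sharp}]
(a) Let $\Gamma$ be the prism with cycles $u_1\dots u_k$ and $w_1\dots w_k$ and edges $u_iw_i$. It is cubic and $3$-edge-connected, with $2k$ vertices and $3k$ edges. The path $w_2w_1u_1u_2\dots u_k$ has an even number $k+1$ of edges, and the remaining edges form a spanning tree. By Xuong's theorem \cite{X}, a graph has a polarization with a single leftward walk if it has a spanning tree whose complement has an even number of edges in each component. Fix such a polarization of $\Gamma$.

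For each vertex $x$ of $\Gamma$, take a copy of $K_9$, oriented along an Euler circuit $W_x$. Choose three vertex-disjoint arcs in it. Assign them to the three edges of $\Gamma$ at $x$, so that $W_x$ meets them in the cyclic order given by the polarization. For each edge of $\Gamma$, exchange the heads of the two arcs assigned to it. The resulting graph $G$ is simple and $8$-regular. The graph $K_9$ minus three disjoint edges is $7$-edge-connected, and each edge of $\Gamma$ gives two edges of $G$. So $G$ is $6$-edge-connected.

The exchanges do not affect the half-edges at any vertex. With the transitions of the circuits $W_x$, a walk that enters the copy at $x$ along one edge of $\Gamma$ leaves it along the next edge in the cyclic order. Since $\Gamma$ has a single leftward walk, these transitions define an Euler circuit $W$ of $G$.

Suppose that $W$ is a leftward walk of a polarization of $G$. The same cyclic orders of half-edges polarize each original copy of $K_9$, with $W_x$ as a leftward walk. As $\beta(K_9)=28$, each copy has an odd number of leftward walks. So it has at least two besides $W_x$, and the reversed arcs of the copies form at least $4k$ walks in all. Each of the $3k$ exchanges multiplies the permutation of the reversed arcs by a transposition. Hence $G$ has at least $4k-3k=k$ leftward walks besides $W$.

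\smallskip
(b) Let $\Gamma$ be the cubic graph obtained from $K_{3,3}$ by replacing each vertex with a triangle. It is $3$-edge-connected, with $18$ vertices and $27$ edges. Deleting nine edges leaves six disjoint triangles, which have twelve leftward walks, and each deletion changes the number of leftward walks by one. So every polarization of $\Gamma$ has at least three leftward walks.

Let $G$ be obtained by doubling every edge of $\Gamma$. It is $6$-edge-connected, with $\beta=37$ and $\nu=27$. A polarization of genus $5$ with a complete walk would have $27$ other leftward walks. These would be edge-disjoint circuits, and hence the $27$ pairs of parallel edges. Deleting one edge from each pair would give a polarization of $\Gamma$ with a single leftward walk, which is impossible.

\smallskip
(c) Following \cite{EE2}, replace each edge of a $k$-cycle by two opposite arcs. At each vertex a transition system either goes straight on or turns back. A system that turns back at $j$ vertices has at least $j$ cycles. In a compatible pair $(\sigma,\pi)$, exactly one of the two systems turns back at each vertex. So $c(\sigma)+c(\pi)\ge k$, and Lemma~\ref{lem-alternating} completes the proof.
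\end{proof}

\end{document}
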